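\documentclass[11pt,a4paper]{article}
\usepackage[margin=28mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\1}{\mathbf 1}
\newcommand{\cR}{\mathcal R}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cN}{\mathcal N}
\newcommand{\NI}{\mathrm{NI}}
\newcommand{\SR}{\mathrm{SR}}
\newcommand{\FI}{\mathrm{FI}}
\newcommand{\sS}{\mathsf S}
\newcommand{\sU}{\mathsf U}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Cost}{Cost}

\title{Sharp Adaptive Confidence Sets for Densities under Local Differential Privacy, with and without Interaction}
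\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Khan and Randrianarisoa showed that, under non-interactive $\alpha$-local differential privacy with bounded $\alpha$, an $L^2$ confidence set that is honest over densities of regularity $r$ can adapt to regularities up to $4r/3$, and no further, at the price of a logarithmic factor. They left open whether this factor is necessary and whether interaction widens the range. We answer both questions by determining, up to constants, all the diameters that an honest set can attain. The result covers every privacy level and every confidence level, for non-interactive, shared-randomness and fully interactive protocols. For bounded $\alpha$, two rounds give the non-private range $[r,2r]$ with no logarithmic loss, and no protocol does better. Without interaction, the exact minimax rates are attainable if and only if the set of regularities is a countable subset of $[r,4r/3]$, or of $[r,2r]$ when a random seed is shared. On an interval, the sharp price at regularity $t$ is $\{\log(n\alpha^2)\}^{t/(2t+2)}$. When $\alpha$ grows, the interactive range is not monotone: it shrinks to $[r,3r/2]$ before returning to $[r,2r]$.
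\end{abstract}

\section{Introduction}

Under local differential privacy (LDP), observations stay with their owners, and inference is based on randomised messages \citep{DJW18}. The messages may be produced independently, coordinated by a public random seed, or chosen in the light of earlier messages. These choices do not affect the minimax rate for estimating a density of known regularity. We show that they do affect, in two distinct ways, the size of confidence sets for a density of unknown regularity.

A confidence set is \emph{honest} over a class if its coverage holds uniformly over that class \citep{Li89}. It is \emph{adaptive} if its diameter is of the order of the estimation rate on smoother subclasses. Without privacy, an $L^2$ confidence set that is honest at regularity $r$ can adapt over $[r,2r]$ and over no larger range, the obstruction being a testing problem \citep{CL06,RV06,BN13}.

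\citet{KR26} initiated the study of this question under local privacy. Their main theorem concerns non-interactive channels, a bounded privacy level $\alpha$ and coverage $1-\gamma$. It provides honest sets whose diameter at each regularity $t\in[r,4r/3]$ is of order
\begin{equation}\label{eq:KR}
\{\log(e+n\alpha^2)\}^{\nu+1/2}\,(n\alpha^2)^{-t/(2t+2)},\qquad \nu>1,
\end{equation}
and it rules out this diameter at $t>4r/3$ when $\gamma<1/2$. The necessity of a logarithm and the effect of interaction are posed there as open problems.

\paragraph{Estimation and testing under local privacy.}
The estimation rate $(n\alpha^2)^{-t/(2t+2)}$ is due to \citet{DJW18} and \citet{BDKS20}. For one-shot protocols, \citet{CCV25} proved that an estimator adapting uniformly over an interval of regularities above $1/2$ must divide the effective sample size by a logarithm, and that this suffices. Competition between resolution levels for a common information budget also drives the rates of \citet{LCH26} for weak losses. For large $\alpha$, \citet{YB18} treated discrete distributions, and \citet{AZ24} gave a lower bound for densities.

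The non-interactive testing rate $(n\alpha^2)^{-2r/(4r+3)}$ is due to \citet{LLL22}. For discrete distributions and $\alpha\le1$, shared randomness makes testing faster \citep{ACFT19}, and sequential interaction brings no further gain \citep{AJM20,BB20,ACLST22}. \citet{BRS23} found the sequentially interactive rate for $\int f^2$, up to logarithms. Comparing their rate with the estimation rate suggests that interaction should move the boundary to $2r$. We confirm this for bounded $\alpha$ and show that it fails in general.

The contributions are the following.
\begin{enumerate}
\item \emph{All attainable diameters.} Theorem~\ref{thm:profile} gives a necessary and sufficient condition for a family of diameters, indexed by the regularity, to be attained by an honest set. It needs neither a bound on $\alpha$ nor $\gamma<1/2$.
\item \emph{The boundary and the logarithm.} For bounded $\alpha$, Theorem~\ref{thm:main} settles both problems of \citet{KR26}. A shared seed moves the boundary from $4r/3$ to $2r$, and a second round removes the logarithm.
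\item \emph{Growing privacy levels.} Corollary~\ref{cor:large} gives the boundary when $e^\alpha$ is a power of $n$.
\item \emph{Adaptation under separation.} Theorem~\ref{thm:sep} identifies exactly which separations restore adaptation beyond the boundary.
\end{enumerate}

\section{Model and assumptions}\label{sec:model}

\paragraph{Locally private protocols.}
Individual $i$ holds $X_i$, where $X_1,\dots,X_n$ are independent with density $f$ on $[0,1]$. A protocol starts with a public seed $Z_0$, independent of the data, and has an arbitrary finite number of steps. At step $k$, the history $Z_{<k}=(Z_0,\dots,Z_{k-1})$ designates an individual $i_k$, who publishes $Z_k\sim Q_k(\cdot\mid X_{i_k},Z_{<k})$. All spaces are standard Borel. The protocol is $\alpha$-LDP if the law $Q(\cdot\mid x)$ of the transcript $Z=(Z_0,Z_1,\dots)$ satisfies
\[
Q(\cdot\mid x)\le e^\alpha Q(\cdot\mid x')\quad\text{whenever $x,x'\in[0,1]^n$ differ in one coordinate.}
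\]
We consider three classes $\NI\subset\SR\subset\FI$ of $\alpha$-LDP protocols, and $\cQ$ denotes any one of them.
\begin{itemize}
\item The \emph{fully interactive} class $\FI$ contains all such protocols. An individual may speak many times.
\item In the \emph{shared-randomness} class $\SR$, there are $n$ steps, $i_k=k$, and $Q_k$ depends on the history only through $Z_0$.
\item In the \emph{non-interactive} class $\NI$, moreover, $Z_0$ is constant. This is the model of \citet{KR26}.
\end{itemize}
We write $P_f$ and $\E_f$ for the law of the transcript and its expectation. The uniform density is denoted by $1$.

\paragraph{Besov classes.}
Fix $S>0$ and the boundary-corrected wavelet basis of Appendix~\ref{app:basis}. Let $E_j(f)=\sum_k\langle f,\psi_{jk}\rangle^2$ be the energy at level $j\ge j_0$, and let $K_J$ be the orthogonal projection that removes the levels $j\ge J$. For fixed $R\ge1$ and $U>1$, and for $0<t<S$, put
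\[
\Sigma(t)=\Bigl\{f:\ 0\le f\le U,\ \int f=1,\ \|K_{j_0}f\|_2\le R,\ E_j(f)\le R^22^{-2jt}\text{ for all }j\ge j_0\Bigr\}.
\]
These are the nested classes $\Sigma(t,R,U)$ of \citet{KR26}. Each $f\in\Sigma(t)$ satisfies $\|(I-K_J)f\|_2^2\le b_t(J):=R^22^{-2Jt}/(1-2^{-2t})$.

\paragraph{Benchmark rates.}
Two effective sample sizes are needed:
\[
N=ne^{-\alpha}(e^\alpha-1)^2,\qquad N'=e^{-\alpha/2}N.
\]
The estimation and testing rates are
\begin{align*}
\delta_n(t)&=n^{-t/(2t+1)}\vee N^{-t/(2t+2)},\\
\rho_n^{\NI}(r)&=n^{-2r/(4r+1)}\vee N^{-2r/(4r+3)},\\
\rho_n^{\SR}(r)=\rho_n^{\FI}(r)&=n^{-2r/(4r+1)}\vee (N')^{-r/(2r+1)}.
\end{align*}
Propositions~\ref{prop:budget} and~\ref{prop:centre} imply that $\delta_n(t)$ is the minimax $L^2$ rate over $\Sigma(t)$, in each class and for every $\alpha$. If $\alpha$ is bounded, then $N\asymp N'\asymp n\alpha^2$ and
\begin{equation}\label{eq:bounded}
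\delta_n(t)\asymp N^{-t/(2t+2)},\qquad \rho_n^\cQ(r)\asymp\delta_n(s_\cQ),\qquad s_\NI=\tfrac43r,\quad s_\SR=s_\FI=2r.
\end{equation}

\paragraph{Honest and adaptive confidence sets.}
A set $C_n=C_n(Z)$ is honest over $\mathcal F$ if $P_f(f\in C_n)\ge1-\gamma$ for all $f\in\mathcal F$. Its $L^2$ diameter is $|C_n|_2$, and events involving $C_n$ are assumed measurable. The diameter is \emph{of order} $d_n$ over $\mathcal F$ if
\begin{equation}\label{eq:order}
\sup_{f\in\mathcal F}P_f(|C_n|_2>M_nd_n)\to0\quad\text{for every }M_n\to\infty.
\end{equation}
Let $\cR\subset(0,S)$ have smallest element $r$. A \emph{profile} is a sequence of functions $d_n:\cR\to(0,1]$, defined for large $n$. It is \emph{attainable} in $\cQ$ if there are protocols in $\cQ$ and sets $C_n$, honest over $\Sigma(r)$ for every $n$, whose diameter is of order $d_n(t)$ over $\Sigma(t)$ for each $t\in\cR$. This is the notion used by \citet{KR26}. The profile is \emph{uniformly attainable} if the convergence in \eqref{eq:order} is also uniform in $t\in\cR$.

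\paragraph{Standing assumptions.}
The level $\gamma\in(0,1)$ is fixed and $n\to\infty$. The only condition on $\alpha=\alpha_n>0$ is $n\alpha^2\to\infty$, which gives $N\ge N'\to\infty$. Constants may depend on $r,S,R,U,\gamma$ and the basis, and on the bound on $\alpha$ when one is assumed. They do not depend on $n$, on $\alpha$ or on $t\in[r,S)$. The constructions are described for large $n$; for the remaining $n$ we take $C_n=\Sigma(r)$.

\section{The adaptation boundary}\label{sec:boundary}

We first state the answer in the setting of bounded privacy.

\begin{thm}\label{thm:main}
Let $\alpha$ be bounded, let $\gamma\in(0,1)$, and let $s_\cQ$ be as in \eqref{eq:bounded}.
\begin{enumerate}
\item The minimax profile $\delta_n$ is attainable in $\FI$ if and only if $\cR\subseteq[r,2r]$. It is then uniformly attained by a two-round protocol in which each individual reports once.
\item For $\cQ\in\{\NI,\SR\}$, the profile $\delta_n$ is attainable in $\cQ$ if and only if $\cR\subseteq[r,s_\cQ]$ and $\cR$ is at most countable.
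\item For $\cQ\in\{\NI,\SR\}$ and any $\cR\subseteq[r,s_\cQ]$, the profile $d_n^*(t)=\{(\log N)/N\}^{t/(2t+2)}$ is uniformly attainable in $\cQ$. Conversely, if $d_n$ is attainable in $\cQ$, the set of $t\in\cR$ with $d_n(t)=o(d_n^*(t))$ has Lebesgue measure zero.
\item In any class $\cQ$, if $s\in\cR$ exceeds $s_\cQ$, no profile with $d_n(s)\le N^{o(1)}\delta_n(s)$ is attainable.
\end{enumerate}
\end{thm}

The exponent of the logarithm in \eqref{eq:KR} exceeds $3/2$. The sharp exponent $t/(2t+2)$ is below $1/2$, and the two-class problem needs no logarithm at all.

Theorem~\ref{thm:main} follows from a description of all attainable profiles. To reach accuracy $d(t)$ over $\Sigma(t)$, one must learn the wavelet level
\[
j_d(t)=\bigl\lfloor\log_2 d(t)^{-1/t}\bigr\rfloor,
\]
which uses up an effective sample size of order $4^{j_d(t)}/d(t)^2\asymp d(t)^{-2-2/t}$. For $A\subseteq\cR$, with $\sup\varnothing=0$, define
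\[
c_j(d,A)=\sup\bigl\{d(t)^{-2-2/t}:t\in A,\ j_d(t)=j\bigr\},\qquad \Cost(d,A)=\sum_{j\ge0}c_j(d,A).
\]
Note that $c_j(d,A)\le2^{(j+1)(2S+2)}$. We call a profile \emph{$\cQ$-admissible on $A$} if there is $M\ge1$ such that, for all $n\ge M$,
\begin{align}
Md_n(t)&\ge\delta_n(t)\vee\rho_n^\cQ(r)&&\text{for every }t\in A,\label{eq:A1}\\
\Cost(d_n,A)&\le MN&&\text{if }\cQ\in\{\NI,\SR\}.\label{eq:A2}
\end{align}

\begin{thm}\label{thm:profile}
Under the standing assumptions, for each $\cQ\in\{\NI,\SR,\FI\}$:
\begin{enumerate}
\item a profile is uniformly attainable in $\cQ$ if and only if it is $\cQ$-admissible on $\cR$;
\item a profile is attainable in $\cQ$ if and only if $\cR$ is a countable union of sets on each of which it is $\cQ$-admissible.
\end{enumerate}
Moreover, one two-round protocol yields sets that are honest over $\Sigma(r)$ and satisfy
\[
\sup_{f\in\Sigma(t)}\E_f|C_n|_2^2\lesssim\{\delta_n(t)\vee\rho_n^{\FI}(r)\}^2\quad\text{for all }t\in[r,S).
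\]
\end{thm}

Condition \eqref{eq:A1} fixes the boundary, while \eqref{eq:A2} produces the logarithm. A one-round protocol has to divide its budget among the levels in advance, so its price depends on how many levels $\cR$ involves. Let $\cN(A,\varepsilon)$ be the least number of intervals of length $\varepsilon$ that cover $A$.

\begin{cor}\label{cor:cover}
Let $\alpha$ be bounded, $\cQ\in\{\NI,\SR\}$, $\cR\subseteq[r,s_\cQ]$ and $1\le\Lambda_n\le\log N$. The profile $(\Lambda_n/N)^{t/(2t+2)}$ is uniformly attainable in $\cQ$ if and only if $\cN(\cR,1/\log N)=O(\Lambda_n)$. If $\alpha$ is constant and $\Lambda_n=(\log N)^\beta$, it is attainable when $\beta$ exceeds the packing dimension of $\cR$, and it is not attainable when $\beta$ is smaller than that dimension.
\end{cor}

We finally let $\alpha$ grow. For $0<\kappa<2/(4r+1)$, put
\begin{align*}
s_\NI(\kappa)&=\max\Bigl\{\frac{4r}3,\ \frac{2r(1+\kappa)}{3-4r\kappa}\Bigr\},\\
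s_\SR(\kappa)=s_\FI(\kappa)&=\max\Bigl\{\frac{r(2+\kappa)}{1+(r+1)\kappa},\ \frac{r(2+\kappa)}{2-2r\kappa}\Bigr\}.
\end{align*}
For $\kappa\ge2/(4r+1)$, put $s_\cQ(\kappa)=2r$ in all three classes.

\begin{cor}\label{cor:large}
Let $\alpha=\kappa\log n$ with $\kappa>0$. The profile $\delta_n$ is attainable in $\cQ$ if and only if $\cR\subseteq[r,s_\cQ(\kappa)]$ and, when $\cQ\ne\FI$, the set $\{t\in\cR:\kappa(2t+1)<1\}$ is at most countable.
\end{cor}

The non-interactive boundary is non-decreasing in $\kappa$. The interactive boundary decreases from $2r$ to $3r/2$, a value reached at $\kappa=1/(3r+1)$, and then rises to $2r$ again. The reason is that weaker privacy multiplies the effective sample size by $e^\alpha$ for estimation, but only by $e^{\alpha/2}$ for testing. Estimation therefore reaches its non-private rate first.

The results of this section are proved in Appendix~\ref{app:main}, from the four propositions of the next two sections.

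\section{Smoothness testing and the information budget}\label{sec:lower}

Fix $s\in(r,S)$ and let $H_1(\varrho)=\{f\in\Sigma(r):\dist_2(f,\Sigma(s))\ge\varrho\}$, where $\dist_2$ is the $L^2$ distance. The first lower bound says that an honest set cannot be much smaller than the testing rate, even at the uniform density.

\begin{prop}\label{prop:test}
For every $M\ge1$ there is $\eta>0$ such that the following holds for large $n$. If $C_n$ is based on a protocol in $\cQ$ and is honest over $H_1(M\rho_n^\cQ(r))$, then
\[
P_1\bigl(|C_n|_2>M\rho_n^\cQ(r)\bigr)\ge\eta.
\]
\end{prop}

The usual reduction from confidence sets to tests requires $\gamma<1/2$. We use instead a prior on the alternatives with two properties. The transcript says too little about the drawn density for a small set to cover it, so an honest set is often large under the prior. The law of the transcript is also within bounded divergence of $P_1$, so the set is often large under $P_1$ too.

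The second lower bound gives the estimation rate and the budget constraint.

\begin{prop}\label{prop:budget}
Let $C_n$ be honest over $\Sigma(r)$. Let $M\ge1$, $A\subseteq[r,S)$ and $d:A\to(0,1]$ satisfy
\begin{equation}\label{eq:small}
\sup_{f\in\Sigma(t)}P_f\bigl(|C_n|_2>Md(t)\bigr)\le\frac{1-\gamma}2\quad\text{for all }t\in A.
\end{equation}
Then, for large $n$, $Md(t)\ge c\,\delta_n(t)$ for all $t\in A$. If the protocol is in $\SR$, then also $\Cost(d,A)\le C_MN$. The positive constants $c$ and $C_M$, and the threshold on $n$, do not depend on $A$, $d$, $C_n$ or the protocol.
\end{prop}

Both propositions are proved in Appendix~\ref{app:lower}.

\section{The construction}\label{sec:construction}

As in \citet{RV06} and \citet{KR26}, the set is a ball around an estimator, with a radius obtained by estimating the loss on independent data. We split the individuals into groups $I_1$ and $I_2$ of size $\lfloor n/3\rfloor$ and a remainder $I_3$. They provide the resolution, the centre and the radius, respectively. Everyone reports once, through a channel from Lemma~\ref{lem:release}.

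\paragraph{The centre.}
The squared error in estimating level $j$ is of order $v_j=2^j/n+4^j/N$. Deciding whether its energy exceeds $v_j$ is much cheaper, and a fraction of order $2^{-j/4}$ of the individuals is enough. These fractions are summable, so $I_1$ provides estimates $\widehat E_j$ of all the energies without logarithmic loss. We select the last level $\widehat\jmath$ at which $\widehat E_j$ exceeds a threshold $\lambda_j\ge v_j$. Smoothness tests were used in a similar way, under communication constraints, by \citet{SZ22}.

With two rounds, $\widehat\jmath$ is announced and all of $I_2$ reports at that resolution. With one round, $I_2$ is divided among the resolutions beforehand, according to the costs $c_j$. Appendix~\ref{app:centre} gives the details and proves the following.

\begin{prop}\label{prop:centre}
There are estimators $\widehat g$ based on $I_1\cup I_2$ with the following properties.
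\begin{enumerate}
\item With two rounds, $\sup_{f\in\Sigma(t)}\E_f\|\widehat g-f\|_2^2\lesssim\delta_n(t)^2$ for all $t\in[r,S)$.
\item Let $d_n$ be a profile and $A_1,A_2,\ldots\subseteq\cR$. Suppose that, for each $k$, $\sup_{t\in A_k}\delta_n(t)/d_n(t)=O(1)$ and $\Cost(d_n,A_k)=O(N)$. Then, with a non-interactive protocol,
\[
\sup_{t\in A_k}\ \sup_{f\in\Sigma(t)}d_n(t)^{-2}\,\E_f\|\widehat g-f\|_2^2=O(1)\quad\text{for each }k.
\]
\end{enumerate}
\end{prop}

The introduction of \citet{CCV25} states that the cost of adaptation persists for sequential protocols. By the first part, this does not extend to the $L^2$ risk when the channel may depend on earlier reports.

\paragraph{The radius.}
The group $I_3$ reports $D\asymp\rho_n^\cQ(r)^{-1/r}$ coefficients. When a seed is available, these are first multiplied by shared random signs and summed within $B\asymp D\wedge e^\alpha$ blocks. This is the sketch of \citet{AMS99} and \citet{CCF02}; random compression was applied to private testing by \citet{ACFT19} and \citet{ACHST20}. The sketch preserves squared norms on average. It is also linear, so the centre can be subtracted after the reports have been made.

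\begin{prop}\label{prop:radius}
For $\cQ\in\{\NI,\SR\}$, there are a protocol in $\cQ$ on $I_3$ and statistics $\widehat R(g)$, $g\in L^2$, such that, for every $f\in\Sigma(r)$ and every fixed $g$,
\[
P_f\{\|f-g\|_2\le\widehat R(g)\}\ge1-\gamma,\qquad \E_f\widehat R(g)^2\lesssim\|f-g\|_2^2+\rho_n^\cQ(r)^2.
\]
\end{prop}

The proof is in Appendix~\ref{app:radius}. In the two-round protocol we use the $\SR$ version. The seed can then be drawn and published by an individual of $I_1$, with $I_3$ reporting in the second round. In every case $\widehat g$ is independent of the seed and of the reports of $I_3$. Conditioning on $\widehat g$ shows that
\[
C_n=\{h\in\Sigma(r):\|h-\widehat g\|_2\le\widehat R(\widehat g)\}
\]
is honest over $\Sigma(r)$, and that
\begin{equation}\label{eq:diam}
\E_f|C_n|_2^2\le4\,\E_f\widehat R(\widehat g)^2\lesssim\E_f\|\widehat g-f\|_2^2+\rho_n^\cQ(r)^2,\qquad f\in\Sigma(r).
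\end{equation}

\section{Beyond the boundary: adaptation under separation}

Following \citet{BN13}, one may give up coverage at the rough densities that are close to $\Sigma(s)$. For bounded $\alpha$ and $s>4r/3$, \citet{KR26} proved that a separation of order $(\log N)^{2\nu+1}\rho_n^\NI(r)$ is sufficient and that $o(\rho_n^\NI(r))$ is not. The next result closes this gap.

\begin{thm}\label{thm:sep}
Let $s\in(r,S)$ satisfy $\delta_n(s)=o(\rho_n^\cQ(r))$, which for bounded $\alpha$ means $s>s_\cQ$. For $\varrho_n>0$, the following are equivalent.
\begin{enumerate}
\item There are sets based on protocols in $\cQ$, honest over $\Sigma(s)\cup H_1(\varrho_n)$, with diameter of order $\delta_n(s)$ over $\Sigma(s)$ and of order $\delta_n(r)$ over $H_1(\varrho_n)$.
\item $\varrho_n/\rho_n^\cQ(r)\to\infty$.
\end{enumerate}
\end{thm}

The proof is in Appendix~\ref{app:sep}.

\section{Discussion}

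The two losses found by \citet{KR26} have separate causes. The narrow range $[r,4r/3]$ comes from the lack of coordination between individuals, and a shared seed repairs it. The logarithm comes from having to choose the resolution before seeing any report, and a second round repairs it. Further rounds do not change the order of the diameter, at any privacy level.

Our results concern orders of magnitude, and the constants in the construction are far from practical. As in the earlier work, the bounds $R$ and $U$ are known, the loss is $L^2$ and privacy is pure. Sharp constants, other losses and approximate privacy are not treated here.

\begin{thebibliography}{99}\small
\bibitem[Acharya et al.(2019)]{ACFT19} J. Acharya, C. L. Canonne, C. Freitag and H. Tyagi. Test without trust: optimal locally private distribution testing. \emph{AISTATS}, 2019.
\bibitem[Acharya et al.(2020)]{ACHST20} J. Acharya, C. L. Canonne, Y. Han, Z. Sun and H. Tyagi. Domain compression and its application to randomness-optimal distributed goodness-of-fit. \emph{COLT}, 2020.
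\bibitem[Acharya et al.(2022)]{ACLST22} J. Acharya, C. L. Canonne, Y. Liu, Z. Sun and H. Tyagi. Interactive inference under information constraints. \emph{IEEE Trans. Inform. Theory}, 68, 2022.
\bibitem[Alon et al.(1999)]{AMS99} N. Alon, Y. Matias and M. Szegedy. The space complexity of approximating the frequency moments. \emph{J. Comput. System Sci.}, 58, 1999.
\bibitem[Amin et al.(2020)]{AJM20} K. Amin, M. Joseph and J. Mao. Pan-private uniformity testing. \emph{COLT}, 2020.
\bibitem[Asoodeh and Zhang(2024)]{AZ24} S. Asoodeh and H. Zhang. Contraction of locally differentially private mechanisms. \emph{IEEE J. Sel. Areas Inf. Theory}, 5, 2024. arXiv:2210.13386.
\bibitem[Barnes et al.(2020)]{BCO20} L. P. Barnes, W.-N. Chen and A. \"Ozg\"ur. Fisher information under local differential privacy. arXiv:2005.10783, 2020.
\bibitem[Berrett and Butucea(2020)]{BB20} T. B. Berrett and C. Butucea. Locally private non-asymptotic testing of discrete distributions is faster using interactive mechanisms. \emph{NeurIPS}, 2020.
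\bibitem[Braverman et al.(2016)]{BGMNW16} M. Braverman, A. Garg, T. Ma, H. L. Nguyen and D. P. Woodruff. Communication lower bounds for statistical estimation problems via a distributed data processing inequality. \emph{STOC}, 2016.
\bibitem[Bull and Nickl(2013)]{BN13} A. D. Bull and R. Nickl. Adaptive confidence sets in $L^2$. \emph{Probab. Theory Related Fields}, 156, 2013.
\bibitem[Butucea et al.(2020)]{BDKS20} C. Butucea, A. Dubois, M. Kroll and A. Saumard. Local differential privacy: elbow effect in optimal density estimation and adaptation over Besov ellipsoids. \emph{Bernoulli}, 26, 2020.
\bibitem[Butucea et al.(2023)]{BRS23} C. Butucea, A. Rohde and L. Steinberger. Interactive versus non-interactive locally differentially private estimation: two elbows for the quadratic functional. \emph{Ann. Statist.}, 51, 2023.
\bibitem[Cai et al.(2025)]{CCV25} T. T. Cai, A. Chakraborty and L. Vuursteen. The cost of adaptation under differential privacy: optimal adaptive federated density estimation. arXiv:2512.14337, 2025.
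\bibitem[Cai and Low(2006)]{CL06} T. T. Cai and M. G. Low. Adaptive confidence balls. \emph{Ann. Statist.}, 34, 2006.
\bibitem[Charikar et al.(2002)]{CCF02} M. Charikar, K. Chen and M. Farach-Colton. Finding frequent items in data streams. \emph{ICALP}, 2002.
\bibitem[Cohen et al.(1993)]{CDV93} A. Cohen, I. Daubechies and P. Vial. Wavelets on the interval and fast wavelet transforms. \emph{Appl. Comput. Harmon. Anal.}, 1, 1993.
\bibitem[Duchi et al.(2018)]{DJW18} J. C. Duchi, M. I. Jordan and M. J. Wainwright. Minimax optimal procedures for locally private estimation. \emph{J. Amer. Statist. Assoc.}, 113, 2018.
\bibitem[Duchi and Rogers(2019)]{DR19} J. C. Duchi and R. Rogers. Lower bounds for locally private estimation via communication complexity. \emph{COLT}, 2019.
\bibitem[Falconer(2003)]{Fal03} K. Falconer. \emph{Fractal Geometry}, 2nd edition. Wiley, 2003.
\bibitem[Gin\'e and Nickl(2016)]{GN16} E. Gin\'e and R. Nickl. \emph{Mathematical Foundations of Infinite-Dimensional Statistical Models}. Cambridge University Press, 2016.
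\bibitem[Joseph et al.(2019)]{JMNR19} M. Joseph, J. Mao, S. Neel and A. Roth. The role of interactivity in local differential privacy. \emph{FOCS}, 2019.
\bibitem[Khan and Randrianarisoa(2026)]{KR26} A. Khan and T. Randrianarisoa. Adaptive confidence sets for nonparametric density estimation under local differential privacy. arXiv:2610.15982, 2026.
\bibitem[Lam-Weil et al.(2022)]{LLL22} J. Lam-Weil, B. Laurent and J.-M. Loubes. Minimax optimal goodness-of-fit testing for densities and multinomials under a local differential privacy constraint. \emph{Bernoulli}, 28, 2022.
\bibitem[Li(1989)]{Li89} K.-C. Li. Honest confidence regions for nonparametric regression. \emph{Ann. Statist.}, 17, 1989.
\bibitem[Liu et al.(2026)]{LCH26} Y. Liu, X. Chang and Q. Hu. Sharp critical rates for locally private distribution estimation. arXiv:2611.01289, 2026.
\bibitem[Robins and van der Vaart(2006)]{RV06} J. Robins and A. van der Vaart. Adaptive nonparametric confidence sets. \emph{Ann. Statist.}, 34, 2006.
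\bibitem[Szab\'o and van Zanten(2022)]{SZ22} B. Szab\'o and H. van Zanten. Distributed function estimation: adaptation using minimal communication. \emph{Math. Stat. Learn.}, 5, 2022.
\bibitem[Wang et al.(2017)]{WBLJ17} T. Wang, J. Blocki, N. Li and S. Jha. Locally differentially private protocols for frequency estimation. \emph{USENIX Security}, 2017.
\bibitem[Ye and Barg(2018)]{YB18} M. Ye and A. Barg. Optimal schemes for discrete distribution estimation under locally differential privacy. \emph{IEEE Trans. Inform. Theory}, 64, 2018.
\end{thebibliography}

\appendix

\section*{Notation}
We write $a\lesssim b$ when $a\le Cb$ for large $n$, with a constant as in Section~\ref{sec:model}. A subscript indicates a further dependence of $C$. The symbols $\KL$, $\chi^2$ and $I(\cdot\,;\cdot)$ denote Kullback--Leibler divergence, chi-square divergence and mutual information, with natural logarithms. We use $\KL\le\log(1+\chi^2)\le\chi^2$ without comment. The Euclidean norm is $\|\cdot\|$, the positive semidefinite order is $\preceq$, and $x^\pm=(\pm x)\vee0$.

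\section{Privacy mechanism and adaptive estimation}

\subsection{The basis and the rates}\label{app:basis}

We use a basis of \citet{CDV93} with regularity above $S$; see also \citet[Section~4.3.5]{GN16}. For some $j_0\ge1$ and $C_\psi\ge1$, it has the following properties at every $j\ge j_0$.
\begin{enumerate}
\item[(W1)] The families $(\varphi_{jk})_{k=1}^{2^j}$ and $(\psi_{jk})_{k=1}^{2^j}$ are orthonormal bases of orthogonal spaces $\mathcal V_j$ and $\mathcal W_j$, with $\mathcal V_{j+1}=\mathcal V_j\oplus\mathcal W_j$. The union of the $\mathcal V_j$ is dense in $L^2$, and $1\in\mathcal V_{j_0}$.
\item[(W2)] If $\Phi=(\Phi_k)$ is either family and $D=2^j$, then $\sup_x\sum_k|\Phi_k(x)|\le C_\psi\sqrt D$ and $\|\Phi_k\|_1\le C_\psi/\sqrt D$.
\end{enumerate}
The operator $K_j$ is the projection onto $\mathcal V_j$. For $D\ge1$, put
\[
V(D)=\frac Dn+\frac{D^2}N,\qquad T_\NI(D)=\frac{V(D)}{\sqrt D},\qquad T_\SR(D)=T_\FI(D)=\frac{\sqrt D}n+\frac D{N'},
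\]
so that $v_j=V(2^j)$. Since $N=ne^\alpha(1-e^{-\alpha})^2$, considering $\alpha\le1$ and $\alpha>1$ separately gives
\begin{equation}\label{eq:N}
\frac1n\le\frac{e^\alpha}N\lesssim\frac1n+\frac1N.
\end{equation}
This implies $\rho_n^\cQ(r)\lesssim\delta_n(r)$. Together with $2D/N'\le(\sqrt De^\alpha+D^{3/2})/N$, it also gives
\begin{equation}\label{eq:TV}
T_\cQ(D)\lesssim V(D)/\sqrt D.
\end{equation}
Finally, let $\rho=\rho_n^\cQ(r)$. By the definition of this rate, both terms of $T_\cQ(\rho^{-1/r})/\rho^2$ are at most one, and one of them equals one. Hence
\begin{equation}\label{eq:balance}
T_\cQ(D)\asymp\rho_n^\cQ(r)^2\quad\text{whenever }D\asymp\rho_n^\cQ(r)^{-1/r}.
\end{equation}

\subsection{A private release for every $\alpha$}

Let $\Phi$ be a family as in (W2), and let $B$ divide $D$. Partition $\{1,\dots,D\}$ into $B$ blocks of equal size. A \emph{sketch} is a $B\times D$ matrix $\sS$ with $\sS_{bk}=\varepsilon_k\in\{-1,1\}$ if $k$ is in block $b$, and $\sS_{bk}=0$ otherwise. The identity is a sketch with $B=D$. The channel below combines random rounding with the optimised unary encoding of \citet{WBLJ17}.

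\begin{lem}\label{lem:release}
There is an $\alpha$-LDP channel with output $Y\in\mathbb R^B$ such that $\E(Y\mid X=x)=\sS\Phi(x)$ and, for every density $f\le U$,
\[
\Cov_f(Y)\preceq\sigma^2I,\qquad\sigma^2=24\,UC_\psi^2D\Bigl(\frac1B+\frac nN\Bigr).
\]
In particular, $\sigma^2\asymp nV(D)/D$ when $B=D$.
\end{lem}

\begin{proof}
Put $a=C_\psi\sqrt D$ and $\xi(x)=\sS\Phi(x)/a$, so that $\sum_b|\xi_b(x)|\le1$. Given $x$, draw a label equal to $(b,\pm)$ with probability $\xi_b(x)^\pm$, and equal to a null symbol with the remaining probability. Given the label, draw $2B$ independent bits $O_{b,\pm}$. The bit indexed by the label has mean $1/2$, and all the others have mean $\pi_0=1/(e^\alpha+1)$.

Changing the label changes the law of at most two bits. It multiplies the probability of any outcome by at most
\[
\frac{1/2}{\pi_0}\cdot\frac{1-\pi_0}{1/2}=e^\alpha.
\]
Hence the bits are $\alpha$-LDP. With $\Delta=1/2-\pi_0$, release $Y_b=a(O_{b,+}-O_{b,-})/\Delta$. Its mean given $x$ is $a\xi_b(x)$, as required.

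Given the label, the coordinates of $Y$ are independent and at most one has non-zero mean. So $\E_fYY^\top$ is diagonal, and it dominates the covariance. By (W2), $\E_f|\xi_b(X)|\le(D/B)UC_\psi D^{-1/2}/a=U/B$. Therefore
\[
\E_fY_b^2\le\frac{a^2}{\Delta^2}\E_f(O_{b,+}+O_{b,-})\le a^2\Bigl(\frac{2\pi_0}{\Delta^2}+\frac U{B\Delta}\Bigr).
\]
It remains to use $\pi_0/\Delta^2=4(e^\alpha+1)/(e^\alpha-1)^2\le8n/N$ and $1/\Delta\le2\coth^2(\alpha/2)=2+8n/N$.
\end{proof}

We will apply the standard variance formula for a quadratic U-statistic. If $Y_1,\dots,Y_m\in\mathbb R^B$, $m\ge2$, are i.i.d.\ with mean $\mu$ and covariance $\mathsf C\preceq\sigma^2I$, then $\sU=\{m(m-1)\}^{-1}\sum_{i\ne i'}\langle Y_i,Y_{i'}\rangle$ has mean $\|\mu\|^2$ and
\begin{equation}\label{eq:U}
\Var\sU=\frac{4\mu^\top\mathsf C\mu}m+\frac{2\operatorname{tr}(\mathsf C^2)}{m(m-1)}\le\frac{4\sigma^2\|\mu\|^2}m+\frac{4B\sigma^4}{m^2}.
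\end{equation}

\subsection{The adaptive centre}\label{app:centre}

In this subsection all sketches are identities and $f\le U$. Write $E_j=E_j(f)$ and $j_1=\lfloor\log_2n\rfloor$.

For each $j\in[j_0,j_1]$, take eleven subgroups of $I_1$ of size $m_j=\lceil2^{-j/4}n/300\rceil$. Since $11\sum_{j\ge0}2^{-j/4}<70$, all these subgroups can be taken disjoint for large $n$, and $m_j\ge2$. They release $\Phi=(\psi_{jk})_k$. Let $\widehat E_j$ be the median of the eleven resulting U-statistics.

\begin{lem}\label{lem:energy}
For every $j\in[j_0,j_1]$ and $\lambda\ge v_j$,
\[
\lambda\,P_f(\widehat E_j>\lambda)\lesssim E_j+2^{-3j}v_j,\qquad E_j\,P_f(\widehat E_j\le\lambda)\lesssim\lambda.
\]
\end{lem}

\begin{proof}
Here $\sigma^2/m_j\lesssim2^{-3j/4}v_j$. By \eqref{eq:U}, each U-statistic has mean $E_j$ and variance at most $C2^{-j/2}v_j(E_j+v_j)$.

The first bound is trivial if $E_j>\lambda/2$. Otherwise, by Chebyshev's inequality, each statistic exceeds $\lambda$ with probability $\lesssim2^{-j/2}v_j/\lambda$. The median exceeds $\lambda$ only if six of them do. This has probability $\lesssim2^{-3j}(v_j/\lambda)^6\le2^{-3j}v_j/\lambda$.

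The second bound is trivial if $E_j<2\lambda$. Otherwise, each statistic is at most $\lambda$ with probability $\lesssim v_j/E_j$, and a union bound concludes.
\end{proof}

Given finite deterministic thresholds with
\begin{equation}\label{eq:thresholds}
\lambda_j\ge v_j,\qquad\lambda_{j+1}\ge2\lambda_j,
\end{equation}
let $\widehat\jmath$ be the largest $j\in[j_0,j_1]$ with $\widehat E_j>\lambda_j$, or $j_0$ if there is none. The group $I_2$ is used in one of two ways.

\emph{Two rounds.} Take $\lambda_j=v_j$. All of $I_2$ releases $(\varphi_{\widehat\jmath+1,k})_k$, and the average report is the coefficient vector of $\widehat g\in\mathcal V_{\widehat\jmath+1}$.

\emph{One round.} Fix weights $w_{j_0},\dots,w_{j_1}\ge0$ with sum at most one and $w_{j_1}>0$. For each $l$, a subgroup of $I_2$ of size $\lceil w_ln/4\rceil$ releases $(\varphi_{l+1,k})_k$. These subgroups can be taken disjoint for large $n$. When $w_l>0$, the average report defines $\widehat f_l\in\mathcal V_{l+1}$. Put
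\[
\lambda_j=2^j\min_{j\le l\le j_1}\frac{v_l}{2^lw_l}.
\]
Then \eqref{eq:thresholds} holds, because $v_l/2^l$ increases with $l$. Let $\widehat g=K_{\widehat\jmath+1}\widehat f_l$, where $l$ attains the minimum for $j=\widehat\jmath$.

\begin{lem}\label{lem:oracle}
In both cases, for every $J\in[j_0,j_1]$,
\[
\E_f\|\widehat g-f\|_2^2\lesssim\lambda_J+\sum_{j>J}E_j.
\]
\end{lem}

\begin{proof}
Given the reports of $I_1$, the estimator $\widehat g$ is unbiased for $K_{\widehat\jmath+1}f$. By Lemma~\ref{lem:release}, its conditional covariance is at most $C2^{-\widehat\jmath}\lambda_{\widehat\jmath}$ times the identity, on a space of dimension $2^{\widehat\jmath+1}$. Its conditional risk is thus $\lesssim\lambda_{\widehat\jmath}+\sum_{j>\widehat\jmath}E_j$. By the definition of $\widehat\jmath$,
\[
\lambda_{\widehat\jmath}\le\lambda_J+\sum_{J<j\le j_1}\lambda_j\1\{\widehat E_j>\lambda_j\},\qquad
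\sum_{j>\widehat\jmath}E_j\le\sum_{j>J}E_j+\sum_{j_0\le j\le J}E_j\1\{\widehat E_j\le\lambda_j\}.
\]
Take expectations and apply Lemma~\ref{lem:energy}. The claim follows since $\sum_{j\le J}\lambda_j\le2\lambda_J$ and $\sum_j2^{-3j}v_j\le2V(1)\le2\lambda_J$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:centre}]
Let $f\in\Sigma(t)$, and let $d=d(t)\in(0,1]$ satisfy $Md\ge\delta_n(t)$ for some $M\ge1$. Put $J=j_d(t)\vee j_0$. Since $d^{-1/t}\le M^{1/r}n^{1/(2r+1)}$, we have $J\le j_1$ for large $n$, uniformly in $t$. Moreover,
\begin{equation}\label{eq:atJ}
\sum_{j>J}E_j\le b_t(J+1)\lesssim d^2,\qquad v_J\lesssim d^2\Bigl(\frac{d^{-2-1/t}}n+\frac{d^{-2-2/t}}N\Bigr)\lesssim_Md^2.
\end{equation}
With $d=\delta_n(t)$, Lemma~\ref{lem:oracle} now proves the first part.

For the second part, consider first a single set $A$, with $Md_n\ge\delta_n$ on $A$ and $\Cost(d_n,A)\le MN$ for large $n$. Write $c_j=c_j(d_n,A)$ and $j_\alpha=j_1\wedge(j_0\vee\lceil\alpha/\log2\rceil)$, and put
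\[
w_j=\frac13\Bigl(\frac{c_j}{N+\sum_{l\le j_1}c_l}+\1\{j=j_\alpha\}+\1\{j=j_1\}\Bigr).
\]
Let $t\in A$ and $d=d_n(t)$. By Lemma~\ref{lem:oracle} and \eqref{eq:atJ}, it suffices to show that $\lambda_J\lesssim_Md^2$. If $J\le j_\alpha$, then $2^{j_\alpha}\lesssim e^\alpha$ and \eqref{eq:N} give
\[
\lambda_J\le3\cdot2^J\Bigl(\frac1n+\frac{2^{j_\alpha}}N\Bigr)\lesssim2^J\Bigl(\frac1n+\frac1N\Bigr)\le v_J\lesssim_Md^2.
\]
If $J>j_\alpha$, then $J=j_{d_n}(t)$ and $2^J\ge e^\alpha\ge N/n$, so that $v_J\le2\cdot4^J/N$. As $4^J\le d^{-2/t}$ and $c_J\ge d^{-2-2/t}$,
\[
\lambda_J\le v_J/w_J\le6(M+1)\,4^J/c_J\le6(M+1)d^2.
\]
For a sequence of sets, let $w^{(k)}$ be the weights built from $A_k$, and use $\sum_{k\ge1}2^{-k}w^{(k)}$. Its thresholds are at most $2^k$ times those of $w^{(k)}$, so the bound on $A_k$ persists.
\end{proof}

\section{Confidence radius based on sketched loss}\label{app:radius}

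\begin{proof}[Proof of Proposition~\ref{prop:radius}]
Write $\rho=\rho_n^\cQ(r)$. Let $D=2^J$ be the least power of two that is at least $\rho^{-1/r}$, so that $b_r(J)\lesssim\rho^2$. Put $\Phi=(\varphi_{Jk})_k$ and $\theta(h)=(\langle h,\varphi_{Jk}\rangle)_k$. Take $G=\lceil16/\gamma\rceil$ disjoint subgroups of $I_3$, each of size $m=\lfloor n/(3G)\rfloor$. Subgroup $a$ uses Lemma~\ref{lem:release} with a sketch $\sS_a$, chosen as follows.
\begin{itemize}
\item In $\NI$, $B=D$ and $\sS_a=I$.
\item In $\SR$, $B$ is the largest power of two not exceeding $D\wedge e^\alpha$. The signs of $\sS_1,\dots,\sS_G$ are independent and uniform, and they form the seed.
\end{itemize}
Put $\tau=\sqrt B\sigma^2/m$. Then
\[
\tau\lesssim\frac D{n\sqrt B}+\frac{D\sqrt B}N\lesssim T_\cQ(D)\lesssim\rho^2.
\]
In $\SR$, the middle step uses $\sqrt B/N\le1/N'$, $B^{-1/2}\lesssim D^{-1/2}+e^{-\alpha/2}$ and $ne^{\alpha/2}\ge N'$. The last step is \eqref{eq:balance}.

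Fix $g$, and let $\mu=\theta(f-g)$ and $q=\|\mu\|=\|K_J(f-g)\|_2$. Let $\sU_a$ be the U-statistic of the vectors $Y_i-\sS_a\theta(g)$ in subgroup $a$. Given the seed, these vectors have mean $\sS_a\mu$. In $\SR$,
\[
\|\sS_a\mu\|^2=q^2+\sum_{k\ne l\text{ in the same block}}\varepsilon_k\varepsilon_l\mu_k\mu_l
\]
has mean $q^2$ and variance at most $2q^4$. In $\NI$, it equals $q^2$. By \eqref{eq:U} and the law of total variance, $\E_f\sU_a=q^2$ and
\[
\Var_f\sU_a\le2q^4+4\tau q^2+4\tau^2\le4(q^2+\tau)^2.
\]
The $\sU_a$ are independent. By Chebyshev's inequality, their average $\overline\sU$ is at least $q^2-(q^2+\tau)/2$ with probability at least $1-16/G\ge1-\gamma$. On this event $q^2\le2\overline\sU+\tau$, and the triangle inequality shows that $\|f-g\|_2$ is at most
\[
\widehat R(g):=\sqrt{(2\overline\sU+\tau)^+}+\sqrt{b_r(J)}+\|(I-K_J)g\|_2.
\]
Finally, $\E_f|\overline\sU|\lesssim q^2+\tau$ and $\|(I-K_J)g\|_2\le\|f-g\|_2+\sqrt{b_r(J)}$, which give the moment bound.
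\end{proof}

\section{Lower bounds for smoothness testing and adaptation}\label{app:lower}

\subsection{The structure of a transcript}

Fix a protocol in $\FI$. For a law $\mu$ on $[0,1]^n$, let $P_\mu=\int Q(\cdot\mid x)\,\mu(dx)$. By privacy, all these laws are equivalent, with likelihood ratios at most $e^{n\alpha}$.

We recall the usual product form of the likelihood. Let $g_k(y)$, a function of $y$ and $Z_{\le k}$, be a jointly measurable density of the absolutely continuous part of $Q_k(\cdot\mid y,Z_{<k})$ with respect to $Q_k(\cdot\mid0,Z_{<k})$. Since the laws are equivalent, the likelihood ratio of $Z_{\le k}$ between the inputs $x$ and $(0,\dots,0)$ is
\[
\prod_{i=1}^nq_{ik}(x_i),\qquad q_{ik}(y)=\prod_{l\le k:\ i_l=i}g_l(y).
\]
Suppose that $X_i\sim\nu_i$ is independent of $(\omega,X_{-i})$, where $X_{-i}$ denotes the other observations and $\omega$ is a latent parameter. Bayes' formula gives the following property.
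\begin{enumerate}
\item[(F)] Given $Z_{\le k}$, the variables $X_i$ and $(\omega,X_{-i})$ are independent. The conditional law of $X_i$ is proportional to $q_{ik}\,d\nu_i$, and that of $(\omega,X_{-i})$ does not depend on $\nu_i$.
\end{enumerate}
In this situation, let $p_i(x)$ be the conditional density of $X_i$ given $Z$, with respect to $\nu_i$. It is also the likelihood ratio of the law of $Z$ given $X_i=x$ to the law of $Z$. Hence $\E p_i(x)=1$ and, by privacy, $e^{-\alpha}\le p_i(x)\le e^\alpha$ almost surely. Expanding $\E\{(e^\alpha-p_i(x))(p_i(x)-e^{-\alpha})\}\ge0$ yields
\begin{equation}\label{eq:var}
\E\{p_i(x)-1\}^2\le e^\alpha+e^{-\alpha}-2=N/n.
\end{equation}

The next lemma compares two input laws one individual at a time. For product inputs, decompositions of this kind appear in \citet{BGMNW16}, \citet{DR19} and \citet{JMNR19}. For a single individual, the second inequality follows from Theorem~2 of \citet{AZ24}.

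\begin{lem}\label{lem:replace}
Let $\mu$ be any law on $[0,1]^n$ and let $\nu=\bigotimes_i\nu_i$. Let $\mu^{(i)}$ be obtained from $\mu$ by replacing the $i$th coordinate by an independent draw from $\nu_i$. Then
\[
\KL(P_\mu\|P_\nu)\le\sum_{i=1}^n\KL(P_\mu\|P_{\mu^{(i)}}).
\]
Consequently, $\KL(P_f\|P_g)\le N\|f-g\|_1^2$ for all densities $f$ and $g$.
\end{lem}

\begin{proof}
Let $P_\mu^k$ be the conditional law of $Z_k$ given $Z_{<k}$. By (F), $X_i$ has the same conditional law given $Z_{<k}$ under $\nu$ and under $\mu^{(i)}$. So $P_\nu^k=P_{\mu^{(i)}}^k$ on $\{i_k=i\}$. The chain rule gives
\[
\KL(P_\mu\|P_\nu)=\sum_i\sum_k\E_\mu\bigl[\1\{i_k=i\}\KL(P_\mu^k\|P_{\mu^{(i)}}^k)\bigr].
\]
Dropping the indicators and using the chain rule again proves the first claim.

If $\mu$ and $\nu$ are the $n$-fold products of $f$ and $g$, and $p_i$ is defined under $\mu^{(i)}$, then $dP_\mu/dP_{\mu^{(i)}}-1=\int(p_i-1)(f-g)$. Minkowski's inequality and \eqref{eq:var} give $\chi^2(P_\mu\|P_{\mu^{(i)}})\le(N/n)\|f-g\|_1^2$.
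\end{proof}

\subsection{Hypercube priors}

Let $u_1,\dots,u_L$ be orthonormal in $\mathcal W_j$, put $D=2^j$, and let
\[
f_\omega=1+\frac\rho{\sqrt L}\sum_{l=1}^L\omega_lu_l,\qquad\omega\in\{-1,1\}^L.
\]
A \emph{hypercube prior} $\Pi$ draws $\omega$ uniformly from a set that contains at least half of the sign vectors and on which $f_\omega$ is a density. We write $\mathbb P$ for the joint law of $(\omega,Z)$ and $P_\Pi$ for the law of $Z$. We will use twice the inequality
\begin{equation}\label{eq:entropy}
P(F)\log\frac1{P'(F)}\le\KL(P\|P')+\log2,
\end{equation}
which holds for all laws $P,P'$ and events $F$, by data processing.

\begin{lem}\label{lem:fano}
For a hypercube prior and any set $C=C(Z)$,
\[
\mathbb P(f_\omega\in C,\ |C|_2\le\rho)\le16\,\frac{I(\omega;Z)+1}L.
\]
\end{lem}

\begin{proof}
We may assume $L\ge16$. If $|C|_2\le\rho$, any two vectors $\omega$ with $f_\omega\in C$ differ in at most $L/4$ coordinates. By Hoeffding's inequality, these vectors have total prior mass at most $2e^{-L/8}\le e^{-L/16}$. Apply \eqref{eq:entropy} to $\mathbb P$ and the product of its marginals.
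\end{proof}

The \emph{wavelet prior} has $L=D$ and $u_k=\psi_{jk}$, and uses all sign vectors. Put $c_0=\{1\wedge(U-1)\}/C_\psi$. By (W2), $\|f_\omega-1\|_\infty\le C_\psi\rho$, so
\begin{equation}\label{eq:valid}
\text{the wavelet prior is supported in $\Sigma(t)$ whenever }\rho\le c_02^{-jt}.
\end{equation}
The next proof bounds the testing divergence by the information on single signs, an idea used for sequential protocols by \citet{ACLST22}.

\begin{lem}\label{lem:FI}
For every protocol in $\FI$, the wavelet prior with $\rho\le c_0$ satisfies
\[
I(\omega;Z)\lesssim\frac{D\rho^2}{V(D)},\qquad\KL(P_\Pi\|P_1)\lesssim\frac{\rho^4}{T_\FI(D)^2}.
\]
\end{lem}

\begin{proof}
Flipping $\omega_k$ moves $f_\omega$ by at most $2C_\psi\rho/D$ in $L^1$. We combine Lemma~\ref{lem:replace} with the independence of the signs and the convexity bound $\KL(P\|(P+P')/2)\le\KL(P\|P')/2$. This gives
\begin{equation}\label{eq:sign}
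I(\omega_k;Z)\le I(\omega_k;Z\mid\omega_{-k})\le2C_\psi^2N\rho^2/D^2.
\end{equation}
By independence again, $I(\omega;Z)\le\sum_kI(\omega_k;Z\mid\omega_{-k})\le2C_\psi^2N\rho^2/D$. By data processing, also $I(\omega;Z)\le\E\KL(P_{f_\omega}\|P_1)\le n\rho^2$. The smaller of these two bounds is $\lesssim D\rho^2/V(D)$.

For the second claim, apply Lemma~\ref{lem:replace} with $\mu$ the law of the data under $\Pi$ and $\nu$ uniform. Fix $i$. Let $\E^{(i)}$ refer to the experiment in which $X_i$ is uniform and independent of $(\omega,X_{-i})$, and define $p_i$ in that experiment. Put
\[
\overline\omega_k=\E^{(i)}(\omega_k\mid Z),\qquad h(x)=\frac\rho{\sqrt D}\sum_k\overline\omega_k\psi_{jk}(x).
\]
The likelihood ratio of $(\omega,X,Z)$ between the original experiment and this one is $f_\omega(X_i)$. By (F), and since $\int h=0$,
\[
\frac{dP_\mu}{dP_{\mu^{(i)}}}-1=\E^{(i)}\{f_\omega(X_i)-1\mid Z\}=\int hp_i=\int h\,(p_i-e^{-\alpha}).
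\]
The function $p_i-e^{-\alpha}$ is non-negative and has integral $1-e^{-\alpha}$. It is at most $(1-e^{-2\alpha})p_i$, because $p_i\le e^\alpha$. The Cauchy--Schwarz inequality therefore gives
\begin{equation}\label{eq:chi}
\chi^2(P_\mu\|P_{\mu^{(i)}})\le2(1-e^{-\alpha})^2\int_0^1\E^{(i)}\{h(x)^2p_i(x)\}\,dx.
\end{equation}

The integrand equals $\E^{(i,x)}h(x)^2$, where $\E^{(i,x)}$ refers to the experiment in which $X_i$ is fixed at $x$. By (F), $\overline\omega_k$ is also the posterior mean of $\omega_k$ in that experiment. Fixing one input produces another $\alpha$-LDP protocol, to which \eqref{eq:sign} applies. By Pinsker's inequality, the second moment of the posterior mean of a uniform sign is at most twice the mutual information. Thus $\E^{(i,x)}\overline\omega_k^2\le4C_\psi^2N\rho^2/D^2$ for every $k$ and $x$. Minkowski's inequality and (W2) now give
\[
\E^{(i,x)}h(x)^2\le\frac{\rho^2}D\Bigl(\sum_k|\psi_{jk}(x)|\Bigr)^2\max_k\E^{(i,x)}\overline\omega_k^2\le4C_\psi^4\frac{N\rho^4}{D^2}.
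\]
Insert this in \eqref{eq:chi} and sum over $i$. Since $n(1-e^{-\alpha})^2N=(N')^2$,
\[
\KL(P_\Pi\|P_1)\le8C_\psi^4(N')^2\rho^4/D^2.
\]
On the other hand, data processing gives, with $\omega'$ an independent copy of $\omega$,
\[
\KL(P_\Pi\|P_1)\le\log\E\Bigl(1+\frac{\rho^2}D\sum_k\omega_k\omega_k'\Bigr)^n\le D\log\cosh\frac{n\rho^2}D\le\frac{n^2\rho^4}{2D}.
\]
The smaller of the last two bounds is $\lesssim\rho^4/T_\FI(D)^2$.
\end{proof}

\subsection{One-round protocols}

Consider a protocol in $\SR$, and define $p_i$ when all the observations are independent and uniform. On functions with integral zero, let
\[
\Gamma(u,u')=\sum_{i=1}^n\Gamma_i(u,u'),\qquad\Gamma_i(u,u')=\E_1\{\langle p_i,u\rangle\langle p_i,u'\rangle\}.
\]
This is the Fisher information at the uniform density. Jensen's inequality gives $\Gamma(u,u)\le n\|u\|_2^2$. Let $F_j$ be the trace of $\Gamma$ on $\mathcal W_j$. Bessel's inequality and \eqref{eq:var} give a trace bound of the type in \citet{BCO20}:
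\begin{equation}\label{eq:trace}
\sum_{j\ge j_0}F_j\le\sum_i\E_1\|p_i-1\|_2^2\le N.
\end{equation}
Given the seed, the reports are independent, and the $i$th has likelihood ratio $1+\langle p_i,u\rangle$ between the densities $1+u$ and $1$. Hence $\KL(P_{1+u}\|P_1)\le\Gamma(u,u)$. Every hypercube prior therefore satisfies
\begin{equation}\label{eq:info}
I(\omega;Z)\le\E\,\Gamma(f_\omega-1,f_\omega-1).
\end{equation}
For the wavelet prior, the right-hand side equals $\rho^2F_j/D$.

Without a seed, the perturbation can be hidden in the directions that the channels transmit poorly. This idea is due to \citet{LLL22} and was also used by \citet{KR26}.

\begin{lem}\label{lem:NI}
Let the protocol be in $\NI$, and let $2\rho\sqrt{\log(4D)}\le c_0$. There is a hypercube prior with $L=D/2$, supported on densities bounded by $U$, such that
\[
I(\omega;Z)\le\frac{3D\rho^2}{V(D)},\qquad\KL(P_\Pi\|P_1)\le\log4+\frac{9\rho^4}{T_\NI(D)^2}.
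\]
\end{lem}

\begin{proof}
By \eqref{eq:trace}, the form $\Gamma$ on $\mathcal W_j$ has $L=D/2$ orthonormal eigenvectors $u_l$ with eigenvalues $\zeta_l\le\zeta:=n\wedge(2N/D)$. Note that $\zeta\le3D/V(D)$.

Each coefficient $\langle f_\omega,\psi_{jk}\rangle$ is a signed sum whose squared weights add up to at most $\rho^2/L$. By Hoeffding's inequality and a union bound, for at least half of the sign vectors all these coefficients are at most $\rho\{2\log(4D)/L\}^{1/2}$ in absolute value. Let $\Pi$ be uniform on those vectors. On its support, (W2) gives $\|f_\omega-1\|_\infty\le2C_\psi\rho\sqrt{\log(4D)}\le1\wedge(U-1)$.

By \eqref{eq:info}, $I(\omega;Z)\le\rho^2\zeta$. As the reports are independent,
\[
1+\chi^2(P_\Pi\|P_1)=\E_{\Pi\otimes\Pi}\prod_i\{1+\Gamma_i(f_\omega-1,f_{\omega'}-1)\}.
\]
Each factor is the expectation of a product of likelihood ratios, and so is non-negative. Use $1+y\le e^y$, and pass to uniform signs at the cost of a factor $4$. The right-hand side is then at most
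\[
4\prod_{l=1}^L\cosh(\rho^2\zeta_l/L)\le4\exp(\rho^4\zeta^2/D),
\]
and $\zeta^2/D\le9/T_\NI(D)^2$.
\end{proof}

\subsection{Proofs of the lower bounds}

\begin{proof}[Proof of Proposition~\ref{prop:test}]
Put $\rho=2M\rho_n^\cQ(r)$, and let $j$ be the largest integer with $\rho\le c_02^{-jr}$. Then $D=2^j\asymp\rho^{-1/r}\to\infty$, and $\rho^2\asymp_MT_\cQ(D)$ by \eqref{eq:balance}. If $\cQ=\NI$, let $\Pi$ be the prior of Lemma~\ref{lem:NI}, whose condition holds for large $n$. Otherwise let $\Pi$ be the wavelet prior.

Each $f_\omega$ in the support belongs to $\Sigma(r)$. Comparing the coefficients at level $j$ shows that its distance to $\Sigma(s)$ is at least $\rho-R2^{-js}$, which exceeds $\rho/2$ for large $n$. So $\Pi$ is supported in $H_1(M\rho_n^\cQ(r))$.

Lemmas~\ref{lem:FI} and~\ref{lem:NI}, together with \eqref{eq:TV}, give $I(\omega;Z)\lesssim_M\sqrt D$ and $\KL(P_\Pi\|P_1)\le C_M$. By honesty and Lemma~\ref{lem:fano}, for large $n$,
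\[
P_\Pi(|C_n|_2>\rho)\ge1-\gamma-O(D^{-1/2})\ge(1-\gamma)/2.
\]
Now \eqref{eq:entropy} gives $P_1(|C_n|_2>\rho)\ge\exp\{-2(C_M+\log2)/(1-\gamma)\}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:budget}]
Let $t\in A$, and consider a wavelet prior at a level $j\ge j_0$ with $Md(t)\le\rho\le c_02^{-jt}$. By \eqref{eq:valid}, honesty, \eqref{eq:small} and Lemma~\ref{lem:fano},
\begin{equation}\label{eq:need}
I(\omega;Z)\ge(1-\gamma)D/64\qquad\text{whenever }D=2^j\ge64/(1-\gamma).
\end{equation}

Suppose first that $Md(t)\le\rho:=c\,\delta_n(t)$ with $c\le1$, and let $j$ be the largest integer with $\rho\le c_02^{-jt}$. Then $D\gtrsim\rho^{-1/t}\ge(n\wedge N)^{1/(2S+2)}\to\infty$. By Lemma~\ref{lem:FI},
\[
I(\omega;Z)/D\lesssim\rho^2/V(D)\lesssim(n\rho^{2+1/t})\wedge(N\rho^{2+2/t})\le c^2.
\]
This contradicts \eqref{eq:need} when $c$ is small, which proves the first claim.

Now let the protocol be in $\SR$. Fix an integer $a\ge0$ with $M2^{-ar}\le c_0$. For $t\in A$ with $j_d(t)=l$, take $j=l-a$ and $\rho=Md(t)$. Then $\rho\le M2^{-lt}\le c_02^{-jt}$. If $l$ exceeds a constant $l_M$, then \eqref{eq:need} and \eqref{eq:info} apply and give
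\[
F_{l-a}\gtrsim D^2/\rho^2\gtrsim_Md(t)^{-2-2/t}.
\]
Taking the supremum over such $t$ gives $c_l(d,A)\lesssim_MF_{l-a}$ for $l>l_M$. The terms with $l\le l_M$ have a bounded sum. By \eqref{eq:trace}, $\Cost(d,A)\lesssim_M1+N\lesssim N$.
\end{proof}

\section{Proofs of the results of Section~\ref{sec:boundary}}\label{app:main}

\begin{proof}[Proof of Theorem~\ref{thm:profile}]
Sufficiency in both parts, and the last assertion, follow from Proposition~\ref{prop:centre}, \eqref{eq:diam} and Markov's inequality.

For necessity, we record two consequences of \eqref{eq:order}. First, there is an integer $M$ such that $\sup_{f\in\mathcal F}P_f(|C_n|_2>Md_n)\le(1-\gamma)/2$ for all $n\ge M$. Otherwise a diagonal choice of $M_n$ would violate \eqref{eq:order}. Second, if $1\in\mathcal F$ and $C_n$ is honest over $\Sigma(r)$, then $\liminf d_n/\rho_n^\cQ(r)>0$. Otherwise some $M_n\to\infty$ would satisfy $M_nd_n\le\rho_n^\cQ(r)$ infinitely often, contrary to Proposition~\ref{prop:test}.

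Suppose that the profile is uniformly attained. The first argument gives \eqref{eq:small} with $A=\cR$ and $d=d_n$, for all $n\ge M$. Proposition~\ref{prop:budget} then yields \eqref{eq:A2} and the estimation part of \eqref{eq:A1}. The uniform density lies in every $\Sigma(t)$, so the diameter is of order $\inf_td_n(t)$ over $\{1\}$. The second argument gives the testing part of \eqref{eq:A1}.

Suppose that the profile is attained. For an integer $M\ge1$, let $A_M$ be the set of $t\in\cR$ such that, for all $n\ge M$,
\[
\sup_{f\in\Sigma(t)}P_f\bigl(|C_n|_2>Md_n(t)\bigr)\le\frac{1-\gamma}2\quad\text{and}\quad Md_n(t)\ge\rho_n^\cQ(r).
\]
The two arguments show that $\cR=\bigcup_MA_M$. By Proposition~\ref{prop:budget}, the profile is admissible on each $A_M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:cover}]
Parts 1 and 4 of the theorem follow from Theorem~\ref{thm:profile} and \eqref{eq:bounded}, because $t/(2t+2)$ is strictly increasing.

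Let $d_n(t)=(\Lambda_n/N)^{t/(2t+2)}$ with $1\le\Lambda_n\le\log N$. By \eqref{eq:bounded}, condition \eqref{eq:A1} holds on $A$ exactly when $A\subseteq[r,s_\cQ]$. Moreover,
\[
d_n(t)^{-2-2/t}=\frac N{\Lambda_n},\qquad j_{d_n}(t)=\Bigl\lfloor\frac{\log_2(N/\Lambda_n)}{2t+2}\Bigr\rfloor.
\]
On $[r,S]$, the derivative of the expression inside the floor has absolute value of order $\log N$. Counting the values of $j_{d_n}$ gives, uniformly in $A$,
\begin{equation}\label{eq:count}
\Cost(d_n,A)\asymp\frac N{\Lambda_n}\,\cN(A,1/\log N).
\end{equation}
This proves the first claim of the corollary. With $\Lambda_n=\log N$, it proves the first claim of part 3. With $\Lambda_n=1$, condition \eqref{eq:A2} holds exactly on finite sets, which proves part 2.

The packing dimension of $\cR$ is the infimum, over countable decompositions $\cR=\bigcup_kA_k$, of the supremum of the upper box dimensions of the $A_k$ \citep[Chapter~3]{Fal03}. Let $\alpha$ be constant and $\Lambda_n=(\log N)^\beta$. By \eqref{eq:count}, condition \eqref{eq:A2} holds on $A$ if its upper box dimension is below $\beta$. Conversely, \eqref{eq:A2} forces that dimension to be at most $\beta$, since consecutive values of $\log N$ have ratio tending to one. This completes the corollary.

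It remains to prove the converse in part 3. Let $C_n$ attain a profile $\widetilde d_n$, and let $A=\{t:\widetilde d_n(t)=o(d_n^*(t))\}$. Fix $\varepsilon\in(0,1)$ and define $d_n$ as above with $\Lambda_n=\varepsilon\log N$. For $t\in A$, we have $d_n(t)/\widetilde d_n(t)\to\infty$. So $A$ is the increasing union of the sets
\[
A_k=\Bigl\{t\in A:\sup_{f\in\Sigma(t)}P_f\bigl(|C_n|_2>d_n(t)\bigr)\le\frac{1-\gamma}2\text{ for all }n\ge k\Bigr\}.
\]
Proposition~\ref{prop:budget} with $M=1$ and \eqref{eq:count} give $\cN(A_k,1/\log N)\le C\varepsilon\log N$ for large $n$, with $C$ independent of $k$ and $\varepsilon$. Hence the closures of the $A_k$ have measure at most $C\varepsilon$, and so does their increasing union. Letting $\varepsilon\to0$ shows that $A$ is null.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:large}]
Here $N\asymp n^{1+\kappa}$ and $N'\asymp n^{1+\kappa/2}$. Thus $\delta_n(t)\asymp d_n(t):=n^{-a(t)}$ and $\rho_n^\cQ(r)\asymp n^{-b_\cQ}$, where
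\begin{gather*}
a(t)=\frac t{2t+1}\wedge\frac{(1+\kappa)t}{2t+2},\\
b_\NI=\frac{2r}{4r+1}\wedge\frac{2r(1+\kappa)}{4r+3},\qquad
b_\SR=b_\FI=\frac{2r}{4r+1}\wedge\frac{r(2+\kappa)}{4r+2}.
\end{gather*}
In each $b_\cQ$, the second term is the smaller one exactly when $\kappa<2/(4r+1)$. Condition \eqref{eq:A1} amounts to $a(t)\le b_\cQ$, that is,
\[
t\le\max\Bigl\{\frac{b_\cQ}{1-2b_\cQ},\ \frac{2b_\cQ}{1+\kappa-2b_\cQ}\Bigr\}=s_\cQ(\kappa).
\]

We turn to \eqref{eq:A2}. If $\kappa(2t+1)\ge1$ and $j=j_{d_n}(t)$, then $d_n(t)^{-2-2/t}=n\,d_n(t)^{-1/t}\le n2^{j+1}$ and $2^j\le n^\kappa$. The set of all such $t$ therefore has cost $O(N)$. If $\kappa(2t+1)<1$, then $d_n(t)^{-2-2/t}=n^{1+\kappa}$, and distinct values of $t$ eventually have distinct levels. Among these values, \eqref{eq:A2} holds exactly on finite sets. Theorem~\ref{thm:profile} concludes.
\end{proof}

\section{Adaptation under separation}\label{app:sep}

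\begin{proof}[Proof of Theorem~\ref{thm:sep}]
Write $\rho_n=\rho_n^\cQ(r)$. Suppose that $\varrho_n\le M\rho_n$ infinitely often, for some $M\ge1$. For such $n$, a set that is honest over $H_1(\varrho_n)$ is honest over $H_1(M\rho_n)$. Proposition~\ref{prop:test} gives $P_1(|C_n|_2>M\rho_n)\ge\eta$ infinitely often. As $\rho_n/\delta_n(s)\to\infty$, the diameter is not of order $\delta_n(s)$ over $\Sigma(s)$.

Conversely, let $\varrho_n/\rho_n\to\infty$. Since $\Cost(\delta_n,\{r,s\})\le2N$, Proposition~\ref{prop:centre} provides a non-interactive $\widehat g$ with squared risk $O(\delta_n(t)^2)$ over $\Sigma(t)$, for $t\in\{r,s\}$. Choose $M$ such that $P_f(\|\widehat g-f\|_2>M\delta_n(s))\le\gamma/2$ on $\Sigma(s)$. Let $\widehat R=\widehat R(\widehat g)$ be the radius of Section~\ref{sec:construction}, with $\gamma/2$ in place of $\gamma$, and let
\[
F=\{\widehat R+\dist_2(\widehat g,\Sigma(s))<\varrho_n\}.
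\]
Let $C_n$ be the closed ball around $\widehat g$ whose radius is $M\delta_n(s)$ on $F$ and $\widehat R$ otherwise.

A density $f\in\Sigma(s)$ is covered when $\|\widehat g-f\|_2\le\widehat R\wedge M\delta_n(s)$, which has probability at least $1-\gamma$. For $f\in H_1(\varrho_n)$, the event $\|\widehat g-f\|_2\le\widehat R$ has probability at least $1-\gamma/2$. It excludes $F$ by the triangle inequality, and so it implies coverage. Hence $C_n$ is honest.

On $\Sigma(s)$, the bound \eqref{eq:diam} gives $\E_f\{\widehat R+\dist_2(\widehat g,\Sigma(s))\}^2\lesssim\rho_n^2$. So $P_f(F)\to1$ uniformly, and the diameter is of order $\delta_n(s)$. On $\Sigma(r)$, the same bound gives $\E_f|C_n|_2^2\lesssim\delta_n(r)^2+\rho_n^2\lesssim\delta_n(r)^2$, which completes the proof.
\end{proof}

\end{document}
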